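\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Tensor products of gradients of harmonic functions for Lipschitz metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closed span of the tensor products of $k\geq4$ gradients of harmonic functions on any compact connected manifold with boundary, of dimension $n\geq3$, with a Lipschitz metric. The Dirichlet data may be confined to an arbitrary open part of the boundary. The only constraint is that the alternating part of the tensor be a limit of exact forms, so density holds precisely when $k\geq n$. The result fails for a metric that is H\"older continuous of every order below one. The proof rests on a weighted estimate for functions of four points that are harmonic in each point. We give an application to a quasilinear system with local data. Finally, for the Euclidean Laplacian we treat all $k\geq3$ and show that sums of a fixed number of products already suffice.
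\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq3$, be a bounded domain. Every plane wave $e^{i\xi\cdot x}$ factors as $e^{\zeta_1\cdot x}e^{\zeta_2\cdot x}$ with $\zeta_j\cdot\zeta_j=0$. By this observation of Calder\'on \cite{Ca}, products of two harmonic functions span a dense subspace of $C(\overline\Omega)$. Density in $L^1$ with Dirichlet data supported in a small part of the boundary was proved in \cite{DKSU}, and extended to analytic metrics in \cite{BLU}. Building on the solution of the smooth anisotropic Calder\'on problem in \cite{OAI}, C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} proved density in $L^2$ for all smooth metrics.

Quasilinear equations lead instead to the products $\nabla u_1\otimes\cdots\otimes\nabla u_k$. Following their work \cite{CF0} on tensors with a symmetry, C\^arstea and Feizmohammadi state in \cite[Theorem 1]{CF} that for $k\geq3$ these products span a dense set of continuous tensor fields on $\overline\Omega$. This statement needs a correction when $k<n$, because the form $du_1\wedge\cdots\wedge du_k$ is exact. For example, if $\chi\in C_0^\infty(\R^4)$ and $B_{ijl}=\sum_m\varepsilon_{ijlm}\pr_m\chi$, then
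\begin{equation}\label{obstruction}
\int B:\nabla u_1\otimes\nabla u_2\otimes\nabla u_3\,dx=\int du_1\wedge du_2\wedge du_3\wedge d\chi=0
\end{equation}
for all smooth $u_j$. The same construction works whenever $k<n$.

The strongest later result we know is due to Lin \cite[Theorem 1.1]{Lin} and relies on \cite{CFKU}. It gives $L^2$ density, for smooth metrics and local data, of products of three gradients symmetrized in two factors. The symmetrization removes the alternating part.

\subsection{Our results}

Let $M$ be a smooth compact connected manifold of dimension $n\geq3$ with interior $M^\circ$, and let $\Gamma\subset\pr M$ be open and nonempty. Let $g$ be a Lipschitz Riemannian metric on $M$. In coordinates, $\Delta_gu=0$ is the general equation $\nabla\cdot A\nabla u=0$ with $A$ Lipschitz, symmetric and positive definite. Put
\[
\cH_\Gamma=\{u\in H^1(M;\C):\Delta_gu=0,\ u|_{\pr M}\in C_0^\infty(\Gamma)\}.
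\]
We use the $W^{2,p}$ theory of \cite[Chapter 9]{GT} throughout. In particular $\cH_\Gamma\subset W^{2,2n}(M)\subset C^1(M)$.

Let $\Alt$ be the projection onto alternating tensors, and normalize the wedge product by $\xi_1\wedge\cdots\wedge\xi_k=\Alt(\xi_1\otimes\cdots\otimes\xi_k)$. Let $\cE_k$ be the space of smooth complex covariant $k$-tensor fields $T$ on $M$ such that $\Alt T=d\beta$ for some smooth form $\beta$ with compact support in $M^\circ\cup\Gamma$.

\begin{thm}\label{main-thm}
Let $k\geq4$. In $C(K)$, for any compact $K\subset M^\circ$, and in $L^p(M)$, for $1\leq p<\infty$, the space
\begin{equation}\label{span}
\operatorname{span}\{du_1\otimes\cdots\otimes du_k:u_1,\ldots,u_k\in\cH_\Gamma\}
\end{equation}
has the same closure as $\cE_k$. It is dense if $k\geq n$. If $k<n$, it is dense neither in $L^p(M)$ nor, when $K$ has interior points, in $C(K)$.
\end{thm}

The regularity assumed of $g$ is optimal on the H\"older scale.

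\begin{thm}\label{holder-thm}
On every such $M$ there are a metric belonging to $C^\alpha$ for all $\alpha<1$, a point $x\in M^\circ$ and a nonzero $X\in T_xM$ such that $du(X)=0$ for every harmonic function $u$ on $M$. Hence the conclusion of Theorem \ref{main-thm} fails in $C(K)$ whenever $x\in K$, for every $k$, even if $\Gamma=\pr M$.
\end{thm}

In the Euclidean setting of \cite{CF} we can include $k=3$. There the number of products need not grow with the accuracy of the approximation.

\begin{thm}\label{flat-thm}
Let $n,k\geq3$ and let $K\subset\R^n$ be compact and nonempty. Every smooth $k$-tensor field on $\R^n$ with exact alternating part is a uniform limit on $K$ of sums of at most $5n^k$ products $\nabla u_1\otimes\cdots\otimes\nabla u_k$, with $u_j$ complex and harmonic in $\R^n$. For $k\geq n$ this holds for every continuous field on $K$. The number $5n^k$ cannot be replaced by one smaller than $n^{k-1}/k$.
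\end{thm}

We have not been able to decide whether Theorem \ref{main-thm} holds for $k=3$.

To state the dual form of Theorem \ref{main-thm}, let $\mu$ be a finite measure on $M$ with values in contravariant $k$-tensors, and write
\[
\ell(v_1,\ldots,v_k)=\int dv_1\otimes\cdots\otimes dv_k:d\mu,\qquad v_j\in C^1(M).
\]
We call $\mu$ a \emph{cycle} in an open set $Z\subset M^\circ$ if it is alternating in $Z$ and $\int d\beta:d\mu=0$ for all smooth $(k-1)$-forms $\beta$ with compact support in $Z$. This is a local property. By approximation, it implies that $\ell$ vanishes whenever one of its arguments belongs to $C^1_0(Z)$.

\begin{thm}\label{integral-thm}
If $k\geq4$ and $\ell$ vanishes on $\cH_\Gamma^k$, then $\mu$ is a cycle in $M^\circ$.
\end{thm}

Theorem \ref{main-thm} follows from this. Each $u\in\cH_\Gamma$ is a limit of functions in $C_0^\infty(M^\circ\cup\Gamma)$, in $W^{1,kp}(M)$ and locally in $C^1(M^\circ)$. So \eqref{span} lies in the closure of $\cE_k$. Conversely, a measure on $K$ that annihilates \eqref{span} is a cycle, and therefore annihilates $\cE_k$. Now suppose that $\mu$ annihilates \eqref{span} and has a density in $L^{p'}$. By a cutoff and dominated convergence, $\ell$ vanishes whenever one argument vanishes on $\pr M$. Replacing each argument by the harmonic function with the same trace, we see that $\ell$ vanishes for all $v_j\in C_0^\infty(M^\circ\cup\Gamma)$. Every $\beta$ in the definition of $\cE_k$ is a finite sum of forms $v_1dv_2\wedge\cdots\wedge dv_k$ with such $v_j$, so $\mu$ again annihilates $\cE_k$. The closures agree by the Hahn-Banach theorem.

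If $k>n$, then $\Alt=0$. If $k=n$, an $n$-form with compact support in $M^\circ$ is cohomologous, with compact supports, to one supported near a point of $\Gamma$. Integration in the normal direction gives the latter a primitive with compact support in $M^\circ\cup\Gamma$. So $\cE_k$ is dense when $k\geq n$. For $k<n$ we have the obstruction \eqref{obstruction}.

Theorem \ref{integral-thm} in turn reduces to its first case.

\begin{prop}\label{prop}
Theorem \ref{integral-thm} holds for $k=4$.
\end{prop}

Indeed, applying the proposition to $X^{\otimes4}\delta_x$ shows that the differentials of functions in $\cH_\Gamma$ span the cotangent space at each $x\in M^\circ$. Near $x$ we may thus use real functions $u=(u^1,\ldots,u^n)$ from $\cH_\Gamma$ as $C^1$ coordinates. Let $k>4$. Contracting $\mu$ with differentials $du^i$ in any $k-4$ places and applying the proposition, we find that $\mu$ is alternating near $x$, and that $\ell(f,u^{i_2},\ldots,u^{i_k})=0$ for $f\in C_0^1(M^\circ)$. If the $F_j$ are smooth on $\R^n$ and $dF_2\wedge\cdots\wedge dF_k=\sum J_Idx^I$, then, since this form is closed,
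\[
df\wedge d(F_2\circ u)\wedge\cdots\wedge d(F_k\circ u)=\sum d(fJ_I\circ u)\wedge du^I.
\]
Hence $\ell(f,F_2\circ u,\ldots,F_k\circ u)=0$. Smooth functions are $C^1$ limits of functions $F\circ u$ near $x$, so $\mu$ is a cycle there.

To prove Proposition \ref{prop} we work with functions $U(y_1,\ldots,y_4)$ that are harmonic in each variable. These are limits of sums of products. Separately harmonic functions of two points, and convexity transverse to the diagonal, are central in \cite{OAI,CFKU}, where curvature is used. With four points we can use a weight whose partial gradients are not coplanar, and this leaves enough positivity to absorb a Lipschitz perturbation. We produce $U$ by H\"ormander's $L^2$ method \cite{H65}, in the spirit of approximation on totally real submanifolds \cite{HW}. The passage from local to global by inversion and Runge approximation follows \cite{DKSU}. Products of four or more solutions were used earlier, on transversally anisotropic manifolds, in \cite{FO,LLLS}.

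In section \ref{estimates} we prove the weighted estimates. In section \ref{construction} we construct functions $U$ whose restrictions to the diagonal concentrate at a point, with a pointwise error bound. In section \ref{proof} we extend them to the manifold and prove Proposition \ref{prop}. Section \ref{holder} contains the proof of Theorem \ref{holder-thm}, section \ref{application} an application, and section \ref{three} the proof of Theorem \ref{flat-thm}.

\section{Weighted estimates}\label{estimates}

We write $\la x\ra=(1+|x|^2)^{1/2}$, $[v]^2=|v|^2+|\nabla v|^2$, $B_r=\{|y|<r\}\subset\R^n$, and $\|\cdot\|$ for the $L^2$ norm. All operators in this section are real, so in proving estimates we take the functions to be real.

\subsection{One variable}

For a real symmetric Lipschitz matrix $A$ and a real smooth function $\Phi$, let
\[
L=\nabla\cdot A\nabla,\quad P=e^{-\Phi}Le^{\Phi},\quad P^*=e^{\Phi}Le^{-\Phi},\quad D=\nabla-\nabla\Phi.
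\]

\begin{lem}\label{one}
Let $v\in C_0^\infty(\R^n)$, and suppose $|A|+|\nabla A|+|\nabla\Phi|+|\Phi''|\leq C_0$ on its support. Then, with $C=C(n,C_0)$,
\[
\|P^*v\|^2\geq\tfrac12\|Pv\|^2+8\int\Phi''(ADv,ADv)-C\int\big(|\nabla A|+|\Phi''|^2+|\nabla^3\Phi|\big)[v]^2.
\]
\end{lem}

\begin{proof}
Write $\equiv$ for equality up to a multiple of the last integral. Put $V=A\nabla\Phi$, $b=V\cdot\nabla\Phi$, $t=A:\Phi''$ and $S=L+b$. Then $P$ and $P^*$ equal $S\pm(2V\cdot\nabla+\nabla\cdot V)$, so
\[
\|P^*v\|^2-\|Pv\|^2=-8(Sv,V\cdot\nabla v)-4(Sv,(\nabla\cdot V)v).
\]
We have $\nabla\cdot V=t+O(|\nabla A|)$ and $Sv=Pv+O([v])$. Replacing $\nabla\cdot V$ by $t$ therefore costs at most $\frac12\|Pv\|^2$ and an allowed error. Integration by parts gives
\begin{align*}
-8(Sv,V\cdot\nabla v)&\equiv8\int\big(\Phi''(A\nabla v,A\nabla v)+\Phi''(V,V)v^2\big)+4\int t(bv^2-A\nabla v\cdot\nabla v),\\
-4(Sv,tv)&\equiv-4\int t(bv^2-A\nabla v\cdot\nabla v).
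\end{align*}
Finally, $ADv=A\nabla v-Vv$ and $\int\Phi''(V,A\nabla(v^2))\equiv0$.
\end{proof}

From now on we assume that
\begin{equation}\label{small}
\|A-I\|_{W^{1,\infty}(\R^n)}\leq\epsilon,\qquad A(y)=I\text{ for }|y|\geq5.
\end{equation}
Call a smooth real function $\psi$ \emph{admissible} on a set if, at each of its points, $\nabla\psi\neq0$ and $\psi''$ has positive trace on every two-plane containing $\nabla\psi$. The next estimate is classical; compare \cite[Section 17.2]{H3}.

\begin{lem}\label{carleman}
Let $\psi$ be admissible on a compact set. If $\epsilon$ and $h$ are small, then for $v\in H^2$ supported in that set
\[
\|e^{\psi/h}(|v|+h|\nabla v|)\|\leq Ch^{3/2}\|e^{\psi/h}Lv\|.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{one} in the variable $x=y/h$, with $\Phi=\psi(hx)/h$, to $w=e^\Phi v$. The error is $O(\epsilon h+h^2)\|w\|_{H^1}^2$. It suffices to show that
\[
C_1\|Pw\|^2+\int\psi''(ADw,ADw)\geq c_1\|w\|_{H^2}^2 .
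\]
Take $A=I$, freeze $\nabla\psi$ and $\psi''$, and drop the $O(h)$ coefficients of $P$. The symbol of $P$ then vanishes only when $\xi\perp\nabla\psi$ and $|\xi|=|\nabla\psi|$. At these points the symbol $\psi''(\xi,\xi)+\psi''(\nabla\psi,\nabla\psi)$ of the second term is positive, so the inequality follows from Plancherel's theorem. It persists under uniformly small changes of the coefficients. A fine partition of unity $\sum\chi_l(hx)^2=1$, whose commutators are $O(h)$, completes the proof.
\end{proof}

\subsection{Four variables}

Let $\nu_1,\ldots,\nu_4$ be unit vectors forming a regular tetrahedron in a three-dimensional subspace of $\R^n$. Then $\sum\nu_j=0$, and $\sum\nu_j\otimes\nu_j$ is $\frac43$ times the projection onto that subspace. For a small $\sigma>0$ put
\[
Q_j=\tfrac52\nu_j\otimes\nu_j-I,\qquad\phi_j(z)=\nu_j\cdot z+\tfrac\sigma2Q_j(z,z).
\]
The trace of $Q_j$ on any two-plane containing $\nu_j$ is $\frac12$, while
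\begin{equation}\label{peak}
\sum_j\phi_j(z)\leq-\tfrac\sigma3|z|^2.
\end{equation}

We first modify these weights at infinity. Fix a smooth $\rho$ with $0<\rho\leq1$, $\rho=1$ on $B_8$, and $\rho=|z|^{-3/4}$ for large $|z|$. There are smooth functions $q_j$ with
\[
q_j=\tfrac12Q_j(z,z)\text{ on }B_7,\qquad q_j''\geq\rho^2Q_j,\qquad|\nabla^lq_j|\leq C_l\la z\ra^{1-l}.
\]
To obtain them, cut off the quadratic form outside $B_8$ and add a large multiple of $p(|z|)$, where $p=0$ on $[0,7]$, $p''>0$ on $(7,\infty)$, and $p''(r)=r^{-3/2}$ for $r\geq8$.

Let $X=(x_1,\ldots,x_4)\in\R^{4n}$, and let $\Pi$ be the projection onto the orthogonal complement of the diagonal $\{x_1=\cdots=x_4\}$. Take $\chi\in C_0^\infty(B_7^4)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_6^4$. For a small $c>0$ and a large $N$ define $s=\la\Pi X/N\ra$, $\kappa=\chi(hX)s^{-3/4}$, and
\begin{align*}
\Psi&=\chi(hX)^2\big[cN(s-\sqrt s)-(n+1)\log\la X/N\ra\big],\\
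\Phi&=\sum_j\big(\nu_j\cdot x_j+\sigma h^{-1}q_j(hx_j)\big)+\Psi.
\end{align*}
Fix $y_0$ with $|y_0|\leq3/2$. Let $A_j=A(y_0+hx_j)$, and let $L_j,P_j,P_j^*,D_j$ be the operators above in the variable $x_j$, with matrix $A_j$. The $P_j$ commute. For $v=(v_1,\ldots,v_4)$ put
\[
\mathcal Q(v)=\Big\|\sum_jP_j^*v_j\Big\|^2+\sum_{i<j}\|P_iv_j-P_jv_i\|^2.
\]

\begin{lem}\label{four}
Let $\sigma$ be small, let $c$ and $\epsilon$ be small compared with $\sigma$, and let $cN$ be large. Then there is a $C$ such that, for all small $h$,
\[
\|\kappa v\|^2\leq C\mathcal Q(v),\qquad v\in H^2(\R^{4n})^4.
\]
\end{lem}

\begin{proof}
We may assume $v\in C_0^\infty$. The constants $C,C_1,c_1,c_2$ in this proof depend only on $n$. Put $\rho_j=\rho(hx_j)$, and let $\mathbf 1$ be the indicator function of $\{hX\in B_7^4\}$. Then $\mathbf 1\leq\rho_j^2$ and $|\nabla A_j|\leq C\epsilon h\rho_j^2$. The Hessian of $\la w\ra-\la w\ra^{1/2}$ is at least $\frac14\la w\ra^{-3/2}I$. For $cN\geq1$ and small $h$, differentiation gives $|\nabla\Psi|\leq Cc$ and
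\begin{gather}
\Phi''\geq\bigoplus_j\sigma h\rho_j^2Q_j+\frac c{4N}\kappa^2\Pi-C(N^{-2}\kappa^2+ch\mathbf 1)I,\label{hess}\\
|\Psi''|^2+|\nabla^3\Psi|+|\nabla^4\Psi|+|\nabla\kappa|^2+|\nabla^2\kappa|^2\leq C(N^{-2}\kappa^2+h^2\mathbf 1).\label{higher}
\end{gather}

Expanding the squares,
\[
\mathcal Q(v)=\sum_j\|P_j^*v_j\|^2+\sum_{i\neq j}\|P_iv_j\|^2+\sum_{i\neq j}([P_i,P_j^*]v_j,v_i).
\]
We apply Lemma \ref{one} to the first sum. For the last, write $P_i=D_i^+\cdot A_iD_i^+$ with $D_i^+=\nabla_i+\nabla_i\Phi$, and $P_j^*=D_j\cdot A_jD_j$. Let the indices $\alpha,\beta$ refer to $x_i$ and $\gamma,\delta$ to $x_j$, with summation over repeated indices. Since $[D^+_\alpha,D_\gamma]=-2\Psi_{\alpha\gamma}$,
\[
T_\alpha:=[D_\alpha^+,P_j^*]=-4\Psi_{\alpha\gamma}A_j^{\gamma\delta}D_\delta-2\pr_\gamma(A_j^{\gamma\delta}\Psi_{\alpha\delta}).
\]
This operator commutes with $A_i$, so
\[
[P_i,P_j^*]=2D_\alpha^+A_i^{\alpha\beta}T_\beta-(\pr_\alpha A_i^{\alpha\beta})T_\beta+A_i^{\alpha\beta}[T_\alpha,D_\beta^+].
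\]
The adjoint of $D^+_\alpha$ is $-D_\alpha$. It follows that
\[
([P_i,P_j^*]v_j,v_i)=8\int\Psi_{\alpha\gamma}(A_iD_iv_i)^\alpha(A_jD_jv_j)^\gamma+O\Big(\int(N^{-2}\kappa^2+h^2\mathbf 1)[v]^2\Big),
\]
where we used \eqref{higher}. Now set $\mathsf Dv=(A_jD_jv_j)_j\in\R^{4n}$ and
\[
I_0=\sum_{i,j}\|P_iv_j\|^2,\qquad I_1=\sum_j\int\rho_j^2[v_j]^2,\qquad I_2=\int\kappa^2[v]^2.
\]
We have shown that
\begin{equation}\label{bochner}
\mathcal Q(v)\geq\tfrac12I_0+8\int\Phi''(\mathsf Dv,\mathsf Dv)-C(\epsilon h+h^2)I_1-CN^{-2}I_2.
\end{equation}

We claim that, for scalar $f$ and for $w=(w_1,\ldots,w_4)$,
\begin{align}
C_1\sum_i\|P_if\|^2+\int Q_j(A_jD_jf,A_jD_jf)&\geq c_1\|f\|^2_{H^2},\label{G1}\\
C_1\sum_{i,j}\|P_iw_j\|^2+\|\Pi\mathsf Dw\|^2&\geq c_1\|w\|^2_{H^2}.\label{G2}
\end{align}
The coefficients differ by $O(\sigma)$ from those for $A=I$ and $\Phi=\sum\nu_j\cdot x_j$. So it is enough to treat that case, using the Fourier transform. The sum of the squared moduli of the symbols of the $P_i$ is comparable to $|\xi|^4$ at infinity. It vanishes only on the compact set where $\xi_i\perp\nu_i$ and $|\xi_i|=1$ for all $i$. On that set the second term in \eqref{G1} has symbol $\frac12$. Also, the symbol of $\Pi\mathsf D$ is injective. Indeed, if it annihilates $(a_j)\in\C^4$, then the four vectors $a_j(i\xi_j-\nu_j)$ equal a single vector $\zeta$. If $\zeta\neq0$, all the $\nu_j$ lie in the span of its real and imaginary parts, which is impossible. Hence all $a_j=0$. This proves the claim for large $C_1$.

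Apply \eqref{G1} to $\rho_jv_j$ and \eqref{G2} to $\kappa v$. Commuting the weights past the operators and using \eqref{higher}, we get
\begin{gather*}
\sum_j\int\rho_j^2Q_j(A_jD_jv_j,A_jD_jv_j)\geq c_2I_1-CI_0,\\
\|\kappa\Pi\mathsf Dv\|^2\geq c_2I_2-CI_0-Ch^2I_1.
\end{gather*}
Together with \eqref{hess} and \eqref{bochner}, these give
\[
\mathcal Q(v)\geq h\big(8c_2\sigma-C(c+\epsilon+h)\big)I_1+N^{-2}(2c_2cN-C)I_2,
\]
and the lemma follows.
\end{proof}

\section{Construction of separately harmonic functions}\label{construction}

Let $\mathcal B$ be the Hilbert space of solutions of $Lv=0$ in $L^2(B_4)$. A function in $L^2(B_4^4)$ that solves the equation in each variable is fixed by the orthogonal projection onto $\mathcal B$ in each variable. It therefore belongs to the Hilbert tensor product $\mathcal B^{\otimes4}$. By interior estimates, its derivatives of order at most one in each variable are continuous.

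\begin{prop}\label{packet}
Let $\sigma,c,\epsilon$ be as in Lemma \ref{four}, and let $|y_0|\leq3/2$. Let $a\in C_0^\infty(\R^n)$, and let $\zeta_j(\xi)\in\C^n$ be smooth near its support, with
\begin{equation}\label{zeta}
\zeta_j\cdot A(y_0)\zeta_j=0,\qquad\sum_j\zeta_j(\xi)=i\xi,\qquad|\re\zeta_j-\nu_j|\leq c/8.
\end{equation}
For small $h$ there is a $U\in\mathcal B^{\otimes4}$ such that
\begin{equation}\label{growth}
\big\|e^{-\sum\phi_j(y_j-y_0)/h}U\big\|\leq Ce^{13c/h}
\end{equation}
and, for $|y|\leq3$ and multi-indices with $|\alpha_j|\leq1$,
\begin{equation}\label{diag}
\Big(\prod_j(h\pr_{y_j})^{\alpha_j}U\Big)(y,y,y,y)=\int e^{i\xi\cdot(y-y_0)/h}\prod_j\zeta_j^{\alpha_j}\,a\,d\xi+O\Big(h\Big\la\frac{y-y_0}h\Big\ra^{-n-1}\Big).
\end{equation}
The estimates are uniform in $y_0$, and for $a$ and $\zeta_j$ in bounded sets of $C_0^\infty$ and $C^\infty$.
\end{prop}

\begin{proof}
We use the variables $x_j=(y_j-y_0)/h$. The function
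\[
U_0(X)=\int e^{\sum\zeta_j(\xi)\cdot x_j}a(\xi)\,d\xi
\]
solves the four equations with the constant matrix $A(y_0)$. Its derivatives on the diagonal are the integrals in \eqref{diag}. Write $x_j=\bar x+w_j$ with $w=\Pi X$. The exponent is then $\sum\nu_j\cdot x_j+i\xi\cdot\bar x+\sum(\zeta_j-\nu_j)\cdot w_j$. Integration by parts in $\xi$ gives
\[
|\pr^\alpha U_0|\leq C_{\alpha,l}\,e^{\sum\nu_j\cdot x_j+c|w|/3}\la X\ra^{-l}\quad\text{for all }\alpha,l.
\]
We have $cN(s-\sqrt s)\geq c|w|/2-cN$. For $|X|\leq h^{-1/2}$ the terms $h^{-1}q_j(hx_j)$ are bounded, and so $|\pr^\alpha U_0|\leq C_{\alpha,l}e^\Phi\la X\ra^{-l}$ there.

Let $U_1=\chi_0(h^{1/2}X)U_0$, where $\chi_0$ is a cutoff supported in the unit ball and equal to one near the origin. Since $|A_j-A(y_0)|+|\nabla A_j|\leq Ch\la X\ra$, for each nonempty $J\subset\{1,2,3,4\}$ and each $l$ we have
\begin{equation}\label{residual}
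|L_JU_1|\leq C_lhe^\Phi\la X\ra^{-l},\qquad L_J=\prod_{j\in J}L_j.
\end{equation}
No coefficient is differentiated twice here, because the $L_j$ act in different variables.

To correct $U_1$, suppose first that $A$ is smooth. Put $f=e^{-\Phi}U_1$, $d_0f=(P_jf)_j$ and $d_1v=(P_iv_j-P_jv_i)_{i<j}$, so that $d_1d_0=0$. The nonnegative operator $d_0d_0^*+d_1^*d_1$ has the scalar, uniformly elliptic principal symbol $\sum(\xi_j\cdot A_j\xi_j)^2$. Its coefficients are bounded with all their derivatives. For $t>0$ there is thus a solution $v\in\bigcap_lH^l$ of
\[
(d_0d_0^*+d_1^*d_1+t)v=d_0f.
\]
Applying $d_1$ gives $(d_1d_1^*+t)d_1v=0$, whence $d_1v=0$. Let $r=d_0^*v$. Then $d_0r=d_0f-tv$ and $\mathcal Q(v)=\|r\|^2$. By Lemma \ref{four} and \eqref{residual},
\[
\|r\|^2+t\|v\|^2=(d_0f,v)\leq\|s^{3/4}d_0f\|\,\|\kappa v\|\leq Ch\|r\|.
\]
As $t\to0$ we have $tv\to0$, and a weak limit of $r$ satisfies $d_0r=d_0f$ and $\|r\|\leq Ch$. So $U=U_1-e^\Phi r$ solves all four equations.

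For Lipschitz $A$, keep $U_1$ fixed and mollify $A$ at scales tending to zero. The estimates above hold uniformly. The resulting functions $U$ are bounded in $H^1_{loc}$, by the energy estimate for $\sum L_j$, and a weak limit has the same properties. Now \eqref{growth} follows from $\|e^{-\Phi}U\|\leq C$ and the bound $\Psi\leq13c/h$ for $hX\in B_6^4$.

The interior estimate in one variable and duality give, for $|\alpha|\leq1$,
\[
\pr^\alpha u(x)=\int_{|x'-x|<1}(k_0u+k_1L_ju)\,dx',\qquad\|k_0\|_{L^2}+\|k_1\|_{L^1}\leq C,
\]
for all $u\in W^{2,2n}_{loc}$. The tensor product of four such formulas applies to $U_1$, which is smooth, and to $U\in\mathcal B^{\otimes4}$. It bounds $\prod\pr_{x_j}^{\alpha_j}(U-U_1)(X)$ by the $L^2$ norm of $U-U_1$ and the $L^\infty$ norms of the $L_JU_1$, $J\neq\emptyset$, on a product of unit balls around $X$. As $\nabla\Phi$ is bounded, all these norms are $O(he^{\Phi(X)})$. On the part of the diagonal in question, $e^\Phi\leq C\la X\ra^{-n-1}$ by \eqref{peak}. The difference $U_1-U_0$ is negligible there, since the integrals in \eqref{diag} decay rapidly. This proves \eqref{diag}.
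\end{proof}

\section{Proof of Proposition \ref{prop}}\label{proof}

\subsection{Reduction to an annulus}

Push the boundary outwards over a relatively compact part of $\Gamma$ to obtain a larger smooth manifold $M'$. Extend $g$ as a Lipschitz metric and $\mu$ by zero. Fix a ball $B$ in the interior of $M'\setminus M$. There is a largest open subset of the interior of $M'$ in which $\mu$ is a cycle. Let $Z$ be its component containing $B$. Let $\mathcal G$ be the Dirichlet inverse of $\Delta_g$ on $M'$, and put
\[
\cH_Z=\{\mathcal GF:F\in L^{2n}(M'),\ \operatorname{supp}F\Subset Z\}.
\]

\begin{lem}\label{runge}
The form $\ell$ vanishes on $\cH_Z^4$.
\end{lem}

\begin{proof}
If $F$ is supported in $B$, then $\mathcal GF$ is harmonic in $M$ and its trace has compact support in $\Gamma$. It is then a $C^1(M)$ limit of elements of $\cH_\Gamma$. So the assertion holds when all four sources lie in $B$.

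We remove this restriction one argument at a time. Fix $v_2,v_3,v_4\in C^1(M')$ and write $\ell(\mathcal GF,v_2,v_3,v_4)=\int wF\,dV_g$. If $F$ is supported in a fixed compact subset of $Z$, take $\theta\in C_0^\infty(Z)$ equal to one near that subset. We may replace $\mathcal GF$ by $(1-\theta)\mathcal GF$, whose $C^1$ norm is at most $C\|F\|_{H^{-1}}$. Hence $w\in H^1_{loc}(Z)$. Taking $F=\Delta_gf$ with $f\in C_0^\infty(Z)$ shows that $w$ is harmonic in $Z$. For a Lipschitz metric, a harmonic function on a connected open set that vanishes in a ball is zero \cite{AKS}. So $w=0$ in $B$ implies $w=0$ in $Z$.
\end{proof}

We must show that $Z$ is the whole interior of $M'$. Suppose instead that $\pr Z$ contains an interior point $x_*$. Choose coordinates with $g(x_*)=I$, take $x_0\in Z$ near $x_*$, and let $r$ be the Euclidean distance from $x_0$ to $\pr Z$. Set
\[
y=r\frac{x-x_0}{|x-x_0|^2},\qquad\cN_t=M'\setminus\{|x-x_0|\leq r/t\}.
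\]
Then $\{|y|>1\}\subset Z$, and the sphere $|y|=1$ meets $\pr Z$. We will reach a contradiction by showing that $\mu$ is a cycle in
\[
\cA=\{1/2<|y|<3/2\}.
\]

Let $\delta>0$ be small. Let $G$ be the $g$-harmonic function on $\delta/2<|y|<6$ with boundary values $|y|^{n-2}$. As $x_0\to x_*$, with $\delta$ fixed, the metric coefficients tend to $I$ in $W^{1,\infty}$ as functions of $(x-x_0)/r$ on bounded sets. Hence $G\to|y|^{n-2}$ in $C^1$. The function $Gv$ is harmonic exactly when $\operatorname{div}_g(G^2\nabla v)=0$. In the coordinates $y$ this equation reads $\nabla\cdot A\nabla v=0$, and $A\to I$ in $W^{1,\infty}$ by the invariance of the Laplacian under the Kelvin transform.

Thus, for any $\delta$ and $\epsilon$, we can choose $x_0$ and cut off $A-I$ to obtain a matrix on $\R^n$ that satisfies \eqref{small} and is unchanged on $\delta\leq|y|\leq4$. On this annulus $\Delta_g(Gv)$ is a positive multiple of $Lv$. The set $\cN_\delta$, which contains nearly all of $M'$, has been replaced by the ball $B_\delta$. In the estimates below we put $y=0$ on $\cN_\delta$.

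\subsection{Extension to the manifold}

For small $\sigma$ the functions
\begin{equation}\label{varphi}
\varphi_j(y)=\phi_j(y-y_0)-\phi_j(-y_0)-\tfrac\sigma{16}|y|^2
\end{equation}
are admissible on $\overline{B_3}$. Indeed, $\nabla\varphi_j=\nu_j+O(\sigma)$, and $\varphi_j''$ has trace $\sigma/4$ on two-planes containing $\nu_j$. Let $\vartheta$ be a cutoff vanishing near $\overline{\cN_\delta}$ and equal to one for $|y|\geq2\delta$.

\begin{lem}\label{extension}
Given $\eta>0$, there are $\delta\in(0,\eta)$ and $\epsilon>0$ with the following property. For each function $\varphi$ in \eqref{varphi} and each small $h$, there is a linear map $R$ on $\mathcal B$ such that $Ev=\vartheta Gv+Rv$ is harmonic in $\cN_3$, vanishes on $\pr M'$, and
\[
|Rv|+|dRv|\leq Ce^{(\varphi(y)+2\eta)/h}\|v\|_{L^2(B_{3\delta})}\quad\text{in }\cN_2.
\]
\end{lem}

\begin{proof}
We perturb $\varphi$ so that it has a local minimum at the origin. To avoid the critical point this creates we use two weights, a device from \cite{Bu}. Take a unit vector $e\perp\nabla\varphi(0)$ and $0<\tau\ll\beta\ll1$, and put
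\[
\psi^\pm=\varphi+\tau|y|^{1/2}\pm\beta e\cdot y,\qquad\psi=\max(\psi^+,\psi^-).
\]
We check that $\psi^\pm$ is admissible on $\{0<|y|\leq3,\ \pm e\cdot y\geq0\}$. The Hessian of $|y|^{1/2}$ has trace at least $\frac14|y|^{-3/2}$ on every two-plane. For $|y|\geq\tau$ it is then enough that $|\nabla\psi^\pm-\nabla\varphi|\leq\beta+\sqrt\tau$ is small. For $|y|\leq\tau$, the trace on every two-plane is at least $\frac14\tau^{-1/2}-C>0$, and $\pm e\cdot\nabla\psi^\pm\geq\beta-C\tau>0$.

Since $\psi=\tau|y|^{1/2}+O(|y|)$, for small $\delta$ we have
\[
0\leq m_1:=\max_{|y|\leq2\delta}\psi<m_2:=\min_{3\delta\leq|y|\leq4\delta}\psi.
\]
Let $\hat\psi=\max(\psi,m_1)$ on $\cN_{3\delta}$ and $\hat\psi=\psi$ on the rest of $\cN_3$. This function is continuous, and we can arrange that $|\hat\psi-\varphi|\leq\eta$. Then take $\epsilon$ so small that Lemma \ref{carleman} applies to $\psi^\pm$ near $\{2\delta\leq|y|\leq3,\ \pm e\cdot y\geq0\}$. All these choices are uniform, as the functions \eqref{varphi} form a compact family.

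Let $u\in H^2\cap H_0^1(M')$ be supported in $\cN_3$. Write $[u]_h=|u|+h|du|$ and
\[
I_1=\|e^{\psi/h}[u]_h\|_{L^2(2\delta<|y|<3)},\quad I_2=e^{m_1/h}\|[u]_h\|_{L^2(\cN_{3\delta})},\quad I_3=\|e^{\hat\psi/h}\Delta_gu\|.
\]
Apply Lemma \ref{carleman} to $u/G$ multiplied by cutoffs equal to one near the two half annuli. Since $\psi^\pm\leq\psi\leq\hat\psi$, this gives
\[
I_1\leq CI_3+Ch^{1/2}(I_1+I_2).
\]
Next multiply $u$ by a cutoff supported in $\cN_{4\delta}$ and equal to one on $\cN_{3\delta}$. The energy estimate for the Dirichlet problem on $M'$ gives
\[
I_2\leq CI_3+Ch^{-1}e^{(m_1-m_2)/h}I_1.
\]
Hence $\|e^{\hat\psi/h}u\|\leq C\|e^{\hat\psi/h}\Delta_gu\|$ for small $h$.

For $v\in\mathcal B$, the function $f=-\Delta_g(\vartheta Gv)$ on $\cN_3$ is supported in $\delta\leq|y|\leq2\delta$, where $\hat\psi\geq0$. It satisfies $\|f\|_{L^\infty}\leq C\|v\|_{L^2(B_{3\delta})}$. By duality there is a function $Rv$, linear in $v$, with $\|e^{-\hat\psi/h}Rv\|\leq C\|f\|$ and $\int Rv\,\Delta_gu\,dV_g=\int fu\,dV_g$ for all $u$ as above. If $\theta$ is a cutoff supported in $\cN_3$, then $u\mapsto\int\theta Rv\,\Delta_gu\,dV_g$ is bounded on $H^2\cap H_0^1(M')$ for the $H^1$ norm. Since $\Delta_g$ maps this space onto $L^2$, we get $\theta Rv\in H_0^1(M')$. Interior and boundary estimates, on fixed small sets where $\hat\psi$ varies by at most $\eta$, give the pointwise bound.
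\end{proof}

Let $y_0\in\cA$, let $U$ be given by Proposition \ref{packet}, and let $E_j,R_j$ correspond to $\varphi_j$. Take a cutoff $\theta$ supported in $\cN_2$ and equal to one on $\cN_{7/4}$. Then $\theta E_j$ maps $\mathcal B$ into $\cH_Z$, boundedly for the $C^1$ norm. Define
\[
\mathsf U=h^{3-n}G(y_0)^{-4}(\theta E_1\otimes\cdots\otimes\theta E_4)U.
\]
Let $T$ be the $4$-tensor field on $M'$ obtained by differentiating $\mathsf U$ once in each variable and restricting to the diagonal. Let $S$ be the $3$-tensor field obtained by differentiating only in the last three variables. The pair $(S,T)$ is a uniform limit of finite sums of pairs
\[
(u_1du_2\otimes du_3\otimes du_4,\ du_1\otimes\cdots\otimes du_4),\qquad u_j\in\cH_Z.
\]
Therefore, using Lemma \ref{runge},
\begin{equation}\label{orth}
\int T:d\mu=0,\qquad\Alt T=d\Alt S.
\end{equation}

Expand each $E_j$ as $\vartheta G+R_j$, and consider a term with $R_j$ in a nonempty set $J$ of places. We evaluate it, or one of the derivatives just described, at a point $y$ of the diagonal. For $j\in J$ we use Lemma \ref{extension}. For $j\notin J$ we use the interior estimate on the ball of radius $h$ around $y$. By \eqref{growth}, the term is at most $Ch^{-C}e^{b/h}$, where
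\[
b=\sum_j\phi_j(y-y_0)-\tfrac\sigma{16}|J||y|^2+C_0(c+\eta)
\]
and $C_0$ is an absolute constant. By \eqref{peak} and $|y_0|\geq1/2$, we have $b\leq-\sigma/128+C_0(c+\eta)$. We fix $\sigma$ first, then $c$ and $\eta$ so that $b\leq-\sigma/256$, then $\delta<1/8$, and last $\epsilon$ and $x_0$. All terms containing an $R_j$ are then exponentially small.

The remaining term is described by \eqref{diag}. Put $m_h(y)=h^{-n}\la y/h\ra^{-n-1}$. On $\cA'=\{1/4<|y|<7/4\}$ we obtain
\begin{align}
S&=h^{-n}\int e^{i\xi\cdot(y-y_0)/h}\zeta_2\otimes\zeta_3\otimes\zeta_4\,a\,d\xi+O\big(hm_h(y-y_0)\big),\label{S}\\
hT&=h^{-n}\int e^{i\xi\cdot(y-y_0)/h}\zeta_1\otimes\cdots\otimes\zeta_4\,a\,d\xi+O\big(hm_h(y-y_0)\big).\label{T}
\end{align}
Both $S$ and $hT$ are $O(h^2)$ outside any fixed neighborhood of $y_0$, and in particular outside $\cA'$.

\subsection{The leading term}

\begin{lem}\label{algebra}
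There are finitely many quadruples $\zeta_j(\xi,A_0)$, smooth near $\xi=0$, $A_0=I$, each satisfying \eqref{zeta} with $A_0$ in place of $A(y_0)$ for some regular tetrahedron, with the following properties. At $\xi=0$ the tensors $\zeta_1\otimes\cdots\otimes\zeta_4$ span $\ker\Alt$. The forms $\zeta_2\wedge\zeta_3\wedge\zeta_4$ span $\Lambda^3\C^n$.
\end{lem}

\begin{proof}
Let $V\subset\R^n$ be three-dimensional, with orthonormal coordinates. Take a null vector in $V_\C$ with real part $(1,1,1)/\sqrt3$. Its images $\zeta_j^0$ under the four diagonal sign matrices of determinant one have sum zero. Any three of them are independent, and their real parts form a regular tetrahedron.

If $\zeta_j'\in V_\C$ are arbitrary null vectors near $\zeta_j^0$, there are scalars $t_j$ near $1$ with $\sum t_j\zeta_j'=0$. The null vectors near $\zeta_j^0$ span $V_\C$. So the tensor products of the quadruples $(t_j\zeta_j')$ span $V_\C^{\otimes4}$. As $V$ varies these spaces span $\ker\Alt$, since a four-linear form annihilates all of them exactly when it is alternating. The spaces $\Lambda^3V_\C$ span $\Lambda^3\C^n$. Finitely many quadruples suffice for both purposes.

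The tangent spaces to the null cone at two independent vectors together span $\C^n$. By the implicit function theorem, each quadruple extends to null vectors $\zeta_j(\xi)$ with sum $i\xi$. Put $\zeta_j(\xi,A_0)=A_0^{-1/2}\zeta_j(A_0^{1/2}\xi)$.
\end{proof}

We take $\epsilon$ small enough to use these quadruples with $A_0=A(y_0)$. Fix $a$ supported near the origin, with $a(0)=(2\pi)^{-n}$. By \eqref{orth}, the integral over $\cA'$ of the leading term of \eqref{T} against $\mu$ is
\[
O\big(h\,(m_h*|\mu|)(y_0)+h^2\big),
\]
where $|\mu|$ is restricted to $\cA'$. Multiply by $f(y_0)$, with $f\in C_0^\infty(\cA)$, integrate in $y_0$, and let $h\to0$. We get
\[
\int f(y)\,(\zeta_1\otimes\cdots\otimes\zeta_4)(0,A(y)):d\mu(y)=0.
\]
By Lemma \ref{algebra}, $\mu$ is alternating in $\cA$.

\subsection{The alternating part}

It remains to show that the distribution $\pr\mu:\beta\mapsto\int d\beta:d\mu$ vanishes in $\cA$. Fix a constant $3$-form $\omega$. By Lemma \ref{algebra} we can assign smooth amplitudes to the quadruples so that the corresponding combination of the forms $\zeta_2\wedge\zeta_3\wedge\zeta_4$ is $a(\xi)\omega$. Add the resulting pairs $(S,T)$. Put $\alpha=\Alt S$ and $\varrho_h(y)=h^{-n}\int e^{i\xi\cdot y/h}a\,d\xi$, which is an approximate identity. Since $\zeta_1\wedge\cdots\wedge\zeta_4=i\xi\wedge\zeta_2\wedge\zeta_3\wedge\zeta_4$, formulas \eqref{S} and \eqref{T} give
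\begin{equation}\label{alpha}
\begin{aligned}
\alpha&=\varrho_h(y-y_0)\omega+O\big(hm_h(y-y_0)\big),\\
d\alpha&=d\big(\varrho_h(y-y_0)\omega\big)+O\big(m_h(y-y_0)\big).
\end{aligned}
\end{equation}

Let $y_0$ range over an open set $\mathcal O\Subset\cA$, and let $\gamma\in C_0^\infty(\cA)$ equal one near $\overline{\mathcal O}$. As $\mu$ is alternating in $\cA$, \eqref{orth} implies
\begin{equation}\label{last}
\int d(\gamma\alpha):d\mu=O(h).
\end{equation}
The functions $F_h(y_0)=\la\pr\mu,\gamma\varrho_h(\cdot-y_0)\omega\ra$ converge in $\mathcal D'(\mathcal O)$ to the contraction of $\pr\mu$ with $\omega$. By \eqref{alpha} and \eqref{last}, $|F_h|\leq C(m_h*|\mu|+h)$. So $F_h$ is bounded in $L^1(\mathcal O)$. Since $\omega$ and $\mathcal O$ are arbitrary, $\pr\mu$ is a locally finite measure in $\cA$.

The form $\gamma\alpha$ and its exterior derivative are continuous. By mollification, the left side of \eqref{last} is then the integral of $\gamma\alpha$ against the measure $\pr\mu$. The first line of \eqref{alpha} now gives
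\[
|F_h|\leq Ch\,(m_h*|\gamma\,\pr\mu|+1).
\]
Hence $F_h\to0$ in $L^1(\mathcal O)$, and $\pr\mu=0$ in $\cA$. This completes the proof of Proposition \ref{prop}, and with it the proofs of Theorems \ref{main-thm} and \ref{integral-thm}.

\section{A counterexample for H\"older metrics}\label{holder}

We adapt the mode switching construction of Pli\'s, Miller and Mandache \cite{Pl,Mi,Ma} to give a dipole potential compact support. Miller's example was used in a different way for the Calder\'on problem in \cite{DKN}.

\begin{proof}[Proof of Theorem \ref{holder-thm}]
We work on $\R\times(\R/2\pi\mathbb Z)^{n-1}$, with coordinates $(t,\theta)$. Suppose $\nabla\cdot A\nabla w=\nabla\cdot J$, and $p=\nabla w$ does not vanish on the support of $J$. Then $w$ is an exact solution for the symmetric matrix
\begin{equation}\label{fix}
A-\frac{J\otimes p+p\otimes J}{|p|^2}+\frac{(J\cdot p)\,p\otimes p}{|p|^4}.
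\end{equation}

We first bring a single mode to zero. For $t<0$ put $s=e^{-1/t}$, so that $s'=s\log^2s$, and let
\[
f_m=\exp\Big(-\int_{-1}^ts^4\,dt+(-1)^ms\cos\pi s\Big).
\]
Then $-f_m'/f_m=s^4(1+O(1/s))$ and $f_m''/f_m=s^8(1+O(1/s))$. The $s$-derivatives of these remainders are also $O(1/s)$. Fix a large even $m_0$. Put $k_{m_0}=1$ and $k_m=m^4$ for $m>m_0$. Let $j(m)=1$ for even $m$ and $j(m)=2$ for odd $m$. Take $\chi\in C_0^\infty(-0.8,0.8)$ equal to one on $[-0.6,0.6]$, and set
\[
w=\sum_{m\geq m_0}\chi(s-m)f_m\sin(k_m\theta_{j(m)}),\qquad s\geq m_0.
\]
Let $A=\operatorname{diag}(1,a_1(t),a_2(t),1,\ldots,1)$, where $a_{j(m)}=f_m''/(k_m^2f_m)$ for $|s-m|\leq0.8$. Interpolate smoothly in the gaps, so that $A\geq I/2$ and
\begin{equation}\label{modulus}
|A-I|\leq C/s,\qquad|\nabla A|\leq C\log^2s.
\end{equation}

The $m$th term solves the equation except where $0.6\leq|s-m|\leq0.8$. There the neighboring term, of index $m'$, is not cut off, and $f_m\leq e^{-0.6s}f_{m'}$. The error is a multiple of $\sin(k_m\theta_{j(m)})$ for each $t$. It therefore equals $\nabla\cdot J$, with $J$ supported in the same region, and in that region
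\[
|J|+|\nabla J|\leq e^{-s/2}f_{m'},\qquad|\nabla w|\geq f_{m'}/2,\qquad|\nabla^2w|\leq Cs^8f_{m'}.
\]
For large $m_0$, the correction \eqref{fix} preserves positivity and \eqref{modulus}. Put $w=0$ and $A=I$ for $t\geq0$. Then $w$ is a $C^1$ weak solution across $t=0$. By \eqref{modulus}, $A$ has modulus of continuity $Cr\log^2(1/r)$ for small $r$.

Near $s=m_0$ we have $w=f\sin\theta_1$ with $f=f_{m_0}$. The function $b=-f'/f$ is positive there, and $f''/f=b^2-b'>0$. Continue $b$ backwards, keeping these inequalities, until it equals a constant $\lambda>0$, and keep $a_1=f''/f$. The entries for $\theta_2,\ldots,\theta_{n-1}$ may be changed freely in this region. For $t$ sufficiently negative we may thus assume that $A=A_*=\operatorname{diag}(1,\lambda^2,4\lambda^2,\ldots,4\lambda^2)$, and that $w$ is a nonzero multiple of $e^{-\lambda t}\sin\theta_1$.

Now consider, for the constant matrix $A_*$, the dipole potential
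\[
w_*=\sum_{l\in\mathbb Z^{n-1}\setminus0}\frac{l_1}{\lambda_l}e^{-\lambda_l|t|}\sin(l\cdot\theta),\qquad\lambda_l=\lambda\,(l_1^2+4l_2^2+\cdots+4l_{n-1}^2)^{1/2}.
\]
It satisfies $\nabla\cdot A_*\nabla w_*=2(2\pi)^{n-1}\pr_{\theta_1}\delta_0$. As $t\to\infty$ it equals $2\lambda^{-1}e^{-\lambda t}\sin\theta_1+O(e^{-2\lambda t})$, with all derivatives. Cut off the remainder on $t_1\leq t\leq t_1+1$. The error has mean zero on each torus, so it is $\nabla\cdot J$ with $J=O(e^{-2\lambda t_1})$ supported in this layer. There $|\nabla w|$ is bounded below by a multiple of $e^{-\lambda t_1}$. For large $t_1$, \eqref{fix} removes the error and preserves positivity.

Beyond $t_1+1$ attach a translate of a multiple of the solution built above, and reflect the whole construction in $t=0$. We obtain a matrix $A$, H\"older continuous of every order below one and constant near the origin, and a compactly supported $w$ with $\nabla\cdot A\nabla w=2(2\pi)^{n-1}\pr_{\theta_1}\delta_0$. Pairing with any solution $u$ defined near the support of $w$ gives $\pr_{\theta_1}u(0)=0$.

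A finite part of the cylinder embeds in any coordinate ball of $M$. Use the metric $(\det A)^{1/(n-2)}A^{-1}$ near the support of $w$, and extend it smoothly to the rest of $M$.
\end{proof}

\section{An application to quasilinear systems with local data}\label{application}

Let $g$ again be Lipschitz. Consider the system
\[
\Delta_gu^J+\operatorname{div}_gF^J(x,du^1,du^2)=0,\qquad u^J|_{\pr M}=f^J\in C_0^\infty(\Gamma),\qquad J=1,2.
\]
Here $F^J$ is a real vector valued polynomial in the two differentials, with Lipschitz coefficients and no terms of degree less than three. By the implicit function theorem, small real data give a unique small solution in $W^{2,2n}(M)$. The local Dirichlet-to-Neumann map is defined by
\[
\la\Lambda_F(f)^J,w|_{\pr M}\ra=\int_M dw\big(\nabla_gu^J+F^J(x,du)\big)\,dV_g,\qquad w\in\cH_\Gamma.
\]

\begin{thm}
Let $F$ and $\tilde F$ be two such nonlinearities, for the same metric. If $\Lambda_F=\Lambda_{\tilde F}$ on small data, then $F=\tilde F$.
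\end{thm}

\begin{proof}
We use higher order linearization, as in \cite{FO,LLLS}. Suppose $F\neq\tilde F$, and let $H$ be the lowest nonzero homogeneous part of $F-\tilde F$, of degree $m\geq3$. Let $u$ and $\tilde u$ be the solutions with data $tf$, and let $v$ be the harmonic extension of $f$. Then $u=tv+O(t^3)$ in $W^{2,2n}$, and subtracting the equations gives $u-\tilde u=O(t^m)$.

Since $w$ is harmonic, $\int dw(\nabla_gu^J)\,dV_g$ depends only on the boundary values of $u^J$. The coefficient of $t^m$ in the difference of the two maps therefore gives
\[
\int_Mdw\big(H^J(x,dv^1,dv^2)\big)\,dV_g=0.
\]
Separate the degrees in $v^1$ and $v^2$ by scaling, and polarize. Each resulting tensor has order $m+1\geq4$ and is alternating by Theorem \ref{integral-thm}. It is also symmetric in two of its indices, because one of $v^1,v^2$ occurs at least twice. So $H=0$, a contradiction.
\end{proof}

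\section{The Euclidean case and products of three gradients}\label{three}

Three vectors with sum zero are coplanar, so \eqref{G2} has no analogue for three variables. For the Laplacian a different argument is available. Two factors produce a cutoff to thin slabs, and on such slabs the third factor can be prescribed with great freedom.

\begin{proof}[Proof of Theorem \ref{flat-thm}]
Say that a field has \emph{cost} at most $m$ if it is a uniform limit on $K$ of sums of $m$ products of gradients of entire harmonic functions. Cost is subadditive, and is unchanged by permuting indices. For the upper bound we may take $K$ to be a ball.

Let $e,e',e''$ be real orthonormal vectors, and put $\zeta=e'+ie''$. Given a finite sum $\chi(t)=\sum c_se^{ist}$, the functions
\[
u=\sum c_s\exp\Big[\Big(\lambda\zeta+ise+\frac{s^2}{4\lambda}\bar\zeta\Big)\cdot x\Big],\qquad u'=e^{-\lambda\zeta\cdot x}
\]
are harmonic. As $\lambda\to\infty$,
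\[
-\lambda^{-2}\nabla u\otimes\nabla u'\to\chi(e\cdot x)\,\zeta\otimes\zeta,\qquad-\lambda^{-1}\nabla u\wedge\nabla u'\to\chi'(e\cdot x)\,e\wedge\zeta.
\]
Hence, if $W=\zeta\otimes\zeta$ or $W=e\wedge\zeta$, the field $\chi(e\cdot x)W$ has cost at most $2$ for every continuous $\chi$.

Let $f$ and $p$ be polynomials, and put $Y=\nabla f+pe$. For each $t$, solving the Cauchy problem gives a harmonic polynomial whose gradient equals $Y$ on the plane $e\cdot x=t$. Its degree and coefficients are bounded for bounded $t$. Choose a partition of unity $\chi_0(e\cdot x)+\chi_1(e\cdot x)=1$ on $K$, each term supported in a finite union of disjoint closed slabs of width $\delta$. On each slab, $Y$ is within $O(\delta)$ of the gradient of one of these polynomials.

The intersection of either union with $K$ has connected complement. By Walsh's theorem \cite[Section 2.6]{AG}, a function harmonic near such a compact set is a uniform limit on it of harmonic polynomials. Enlarging the set slightly gives convergence of gradients too. So there are harmonic polynomials $H_0,H_1$ with $\chi_0\nabla H_0+\chi_1\nabla H_1=Y+O(\delta)$ on $K$. With these fixed, we approximate $\chi_0W$ and $\chi_1W$. It follows that
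\begin{equation}\label{block}
W\otimes(\nabla f+pe)\otimes e_I\quad\text{has cost at most }4,
\end{equation}
where $e_I$ is any tensor product of $k-3$ coordinate vectors.

Let $\mathcal T$ be the span of all the tensors $W\otimes e\otimes e_I$ and their permutations. Suppose first that $k=3$. A trilinear form $B$ that annihilates all permutations of all $(e\wedge\zeta)\otimes e$ satisfies $B(v,v,v')=B(v,v',v)=B(v',v,v)$. It is thus the sum of a symmetric and an alternating form. So $\mathcal T$ contains every tensor whose symmetric and alternating parts both vanish. The symmetric parts of the tensors $\zeta\otimes\zeta\otimes e$ are nonzero and trace free. They span the trace free symmetric tensors, on which $O(n)$ acts irreducibly. Finally, the trace of the symmetric part of $\zeta\otimes\zeta\otimes v$ is $\frac23(\zeta\cdot v)\zeta$.

For $k>3$, the space $\ker\Alt$ is spanned by the permutations of $B\otimes e_I$, where $B$ is a $3$-tensor with $\Alt B=0$. For all $k\geq3$ we can therefore draw two conclusions. First,
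\begin{equation}\label{mod}
\zeta\otimes\zeta\otimes v\otimes e_I\equiv\tfrac12(\zeta\cdot v)\,\zeta\otimes\zeta\otimes\bar\zeta\otimes e_I\pmod{\mathcal T}.
\end{equation}
Second, the permutations of the tensors $\zeta\otimes\zeta\otimes\bar\zeta\otimes e_I$ span $\ker\Alt/\mathcal T$.

By approximation it suffices to treat a polynomial field $T$ with $\Alt T=d\beta$, where $\beta$ is polynomial. We remove fields of the form \eqref{block} in three steps.

Expand $\beta$ in a basis of $\Lambda^{k-1}\C^n$ consisting of forms $e\wedge\zeta\wedge\Alt e_I$. For each coefficient $f$, subtract $(e\wedge\zeta)\otimes\nabla f\otimes e_I$ from $T$. The remainder has values in $\ker\Alt$.

Expand this remainder modulo $\mathcal T$ in a basis of permutations of tensors $\zeta\otimes\zeta\otimes\bar\zeta\otimes e_I$. Each coefficient can be written as $\frac12\zeta\cdot\nabla f$ with $f$ polynomial. Subtract the corresponding permutations of $\zeta\otimes\zeta\otimes\nabla f\otimes e_I$. By \eqref{mod}, what is left has values in $\mathcal T$.

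Expand what is left in a basis of $\mathcal T$ consisting of permutations of tensors $W\otimes e\otimes e_I$. By \eqref{block}, the total cost of the three steps is at most
\[
4\binom n{k-1}+4\dim\ker\Alt\leq5n^k.
\]
When $k\geq n$, every smooth field on $\R^n$ has exact alternating part, which gives the second assertion.

For the last assertion, note that constant fields have exact alternating part. If $m$ products suffice, evaluation at a point shows that sums of $m$ decomposable tensors are dense in $(\C^n)^{\otimes k}$. These sums form the image of a polynomial map on $\C^{mkn}$, so $mkn\geq n^k$.
\end{proof}

\end{document}
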